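\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ra}{\rightarrow}

\title{Even sets of nodes on surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an even set of nodes on a surface of degree $d$ in $\PP^3$
has at most $\frac49d^3-\frac{10}9d^2+O(d)$ elements, and that a half-even
set has at most $\frac49d^3-\frac76d^2+O(d)$ elements. Both bounds are
explicit, and lie below Miyaoka's bound by a term of order $d^2$. They do
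not improve its leading coefficient $\frac49$.

The main step is a bound for the irregularity of the double cover branched
on an even set. We obtain it by showing that the holomorphic $1$-forms of
this cover have no linear second syzygy over the coordinate ring of $\PP^3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F\subset\PP^3$ be a complex surface of degree $d$ whose singularities
are rational double points. The largest number $\mu(d)$ of nodes of such a
surface is bounded by Varchenko's spectral bound \cite{var} and, for
$d\ge4$, by Miyaoka's inequality \cite{miya}
$$\mu(d)\le \tfrac49\,d(d-1)^2 ,$$
which is the stronger of the two for large $d$.

A set $\Delta$ of nodes of $F$ is \emph{even} if there is a double cover
of $F$ branched exactly on $\Delta$. Even sets, and their half-even
variant, were introduced by Catanese in \cite{Ca}. They are the words of
the binary codes through which Beauville \cite{Bea} proved $\mu(5)=31$ and
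Jaffe and Ruberman \cite{JR} proved $\mu(6)=65$. Such arguments require
information on the possible cardinalities $t$ of an even set. For sextics
Catanese and Tonoli \cite{CT}, completing \cite{CaCa} and \cite{JR},
showed that these are $24$, $32$, $40$ and $56$. Half-even sets on sextics
are studied in \cite{CC}, and Endra{\ss} \cite{End} determined the smallest
even sets for $d\le8$ and $d=10$.

We consider here the largest even sets. For general $d$ we know of no
published upper bound for $t$ other than the bounds for $\mu(d)$, together
with the congruences of \cite{Ca}: $4$ divides $t$, and $8$ divides $t$ if
$d$ is even. We prove the following.

\medskip
{\bf Main Theorem A.}
{\em Let $F\subset\PP^3$ be a surface of degree $d\ge5$ with at most
rational double points, and let $\Delta$ be a set of $t$ nodes of $F$.
\begin{enumerate}
\item If $\Delta$ is even, then
$$t\ \le\ \tfrac49\,d(d-1)^2-\tfrac29\,(d^2-5d-1).$$
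\item If $\Delta$ is half-even, then
$$t\ \le\ \tfrac49\,d(d-1)^2-\tfrac1{18}\,d(5d-17).$$
\end{enumerate}}

The next table compares (1) with the better of the bounds of Miyaoka and
Varchenko. Both rows are rounded down according to the congruences above.
$$
\begin{array}{c|ccccccc}
d&10&11&12&13&14&16&20\\ \hline
\text{Miyaoka, Varchenko}&360&480&640&828&1048&1600&3208\\
\text{Theorem A}&344&472&624&808&1016&1560&3136
\end{array}
$$

The starting point is the standard observation that the anti-invariant
Hodge numbers of a double cover are nonnegative. This bounds $t$ in terms
of the irregularity $q$ of the cover. The resulting inequality gains a
term of order $d^2$ over Miyaoka's only if $q\le cd^2$ with $c<\frac13$,
whereas the Lefschetz theorem gives $q\le\frac12d^2+O(d)$. Most of the
paper is therefore devoted to the following estimate.

\medskip
{\bf Main Theorem B.}
{\em Let $F$ be as in Theorem A, and let $q$ be the irregularity of a
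smooth model of the double cover of $F$ branched on a nonempty even set of
nodes. Then}
$$q\ \le\ \frac{d^2+1}{6}.$$

These results fall short of the main open problem in the subject. They
give no new bound for $\mu(d)$, and even for even sets they leave the
coefficient $\frac49$ unchanged. We do not claim that they are sharp: for
$d=6$ part (1) gives $t\le64$, which is weaker than \cite{CT}.

In section 1 we reduce Theorem A to an estimate for the number of sections
of a rank $2$ bundle $\W$ of twisted logarithmic forms. In section 2 we
prove that a Koszul cohomology group of $\W$, in the sense of Green
\cite{Gr}, vanishes. As in the theorem of Castelnuovo and de Franchis, the
point is that holomorphic forms are closed. In section 3 we bound the
sections of $\W$ on a general plane section, by Castelnuovo's method.
Clifford type bounds of the same order for semistable bundles on plane
curves are due to Feyzbakhsh and Li \cite{FL}. Our bundle need not be
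semistable on the curve, so we give a direct argument. Section 4 contains
the proofs of the two theorems.

\section{Twisted logarithmic forms}

Throughout the paper $F\subset\PP^3$ is a surface of degree $d\ge5$ with
at most rational double points, $F^0$ is its smooth locus and
$\tilde F\ra F$ is its minimal resolution. We let $H$ be the pull-back of
a plane section, and write $\mathcal G(k)$ for $\mathcal G\otimes\hol(kH)$.
We have $K_{\tilde F}\equiv(d-4)H$, and $\tilde F$ has the Hodge numbers
of a smooth surface of degree $d$. Thus $\tilde F$ is regular and
\begin{equation}\label{h11}
h:=h^{1,1}(\tilde F)=-\chi(\Omega^1_{\tilde F})=\tfrac13\,d(2d^2-6d+7).
\end{equation}

Let $\Delta=\{P_1,\dots,P_t\}$ be a nonempty set of nodes, let
$A_1,\dots,A_t$ be the corresponding $(-2)$-curves, and set $A=\sum A_i$.

\begin{defn}
Let $\delta\in\{0,1\}$. The set $\Delta$ is {\bf $\delta/2$-even} (even if
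$\delta=0$, half-even if $\delta=1$) if there is a divisor $L$ on
$\tilde F$ with
$$2L\equiv A+\delta H .$$
In this case we set
$$\W:=\Omega^1_{\tilde F}(\log A)\otimes\hol_{\tilde F}(-L).$$
\end{defn}

From now on $\Delta$ is $\delta/2$-even.

\begin{lem}\label{basic}
\begin{enumerate}
\item $\chi(\W(k))=\frac32t-h+d\,(k-\frac\delta2)^2$.
\item $h^2(\W(k))=h^0(\W(\delta-k))$.
\item If $\delta=1$, then $H^0(\W)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Set $D=kH-L$. Then $D\cdot A_i=1$ and
$D^2=d(k-\frac\delta2)^2-\frac t2$. Since
$c_1(\Omega^1_{\tilde F})=K_{\tilde F}$, Riemann--Roch gives
$\chi(\Omega^1_{\tilde F}(D))=-h+D^2$. The residue sequence
$$0\ra\Omega^1_{\tilde F}(D)\ra\W(k)\ra\bigoplus_{i=1}^t\hol_{\PP^1}(1)\ra0$$
adds $2t$ to this number.

(2) The bundle $\Omega^1_{\tilde F}(\log A)$ has rank $2$ and determinant
$K_{\tilde F}+A$. Hence
$$\W^\vee\otimes K_{\tilde F}\cong\Omega^1_{\tilde F}(\log A)(L-A)\cong\W(\delta),$$
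and we apply Serre duality.

(3) A nonzero section would embed $\hol(L)$ in
$\Omega^1_{\tilde F}(\log A)$, and $L$ is big because $2L\equiv A+H$. This
contradicts the Bogomolov--Sommese theorem \cite[Cor.~6.9]{EV}, by which
an invertible subsheaf of $\Omega^1_{\tilde F}(\log A)$ has Iitaka
dimension at most $1$.
\end{proof}

If $\delta=0$, let $f:\tilde S\ra\tilde F$ be the smooth double cover
branched on $A$, and let $q$ be its irregularity. We have
$f_*\Omega^1_{\tilde S}=\Omega^1_{\tilde F}\oplus\W$
(cf.\ \cite[Lemma~3.16]{EV}). As $\tilde F$ is regular,
\begin{equation}\label{U}
U:=H^0(\tilde F,\W)=H^0(\tilde S,\Omega^1_{\tilde S}),\qquad \dim U=q .
\end{equation}

\begin{cor}\label{reduction}
If $\delta=0$, then $\frac32t\le h+2q$. If $\delta=1$, then
$\frac32t\le h-\frac d4+h^0(\W(1))$.
\end{cor}

\begin{proof}
Apply Lemma \ref{basic} to the inequality
$\chi(\W(\delta))\le h^0(\W(\delta))+h^2(\W(\delta))$.
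\end{proof}

We shall twice use the following theorem. Slopes are taken with respect to
$H$, which is proportional to the ample class $K_F$.

\begin{thm}[Enoki \cite{En}, cf.\ also \cite{Gu}]\label{ss}
The tangent sheaf of a projective variety with canonical singularities and
ample canonical class is slope semistable with respect to the canonical
class.
\end{thm}

Thus the tangent sheaf $T_F$ and its dual are semistable, of slopes
$-\frac12d(d-4)$ and $\frac12d(d-4)$ respectively.

\section{Linear syzygies among holomorphic forms}

In this section $\delta=0$. Let $V=H^0(\PP^3,\hol(1))$, with basis
$x_0,\dots,x_3$, and let
$$M_k\subset H^0(\W(k))$$
be the image of $S^kV\otimes U$ under multiplication.

\begin{prop}\label{koszul}
The Koszul differential $\Lambda^2V\otimes U\ra V\otimes M_1$ is injective.
\end{prop}

\begin{proof}
An element of the kernel is a skew-symmetric matrix $(\theta_{ij})$ with
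entries in $U$ such that
\begin{equation}\label{syz}
\sum_{i=0}^3x_i\,\theta_{ij}=0\qquad(j=0,\dots,3).
\end{equation}
Let $\F$ be the restriction of $\hol(-L)$ to $F^0$. It is the flat line
bundle attached to the \'etale double cover which $f$ induces over $F^0$.
Holomorphic forms on the projective surface $\tilde S$ are closed. By
\eqref{U}, the $\theta_{ij}$ are therefore closed $1$-forms in any local
flat trivialization of $\F$. We fix such a trivialization, and pull the
forms back to the punctured affine cone in $\C^4$.

Let $x$ be a point of this cone, and let $T\subset\C^4$ be the tangent
hyperplane at $x$. Note that $x\in T$. Define
$$\Phi(a,b;w):=\sum_{i,j}a_ib_j\,\theta_{ij}(w)\qquad(a,b\in\C^4,\ w\in T).$$
This trilinear form is skew-symmetric in $a,b$. It vanishes if $a=x$ or
$b=x$, by \eqref{syz}, and if $w=x$, since the forms come from $F^0$.
Taking the exterior derivative of \eqref{syz} we get
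$\sum_idx_i\wedge\theta_{ij}=0$, that is,
\begin{equation}\label{sym}
\Phi(v,b;w)=\Phi(w,b;v)\qquad(v,w\in T,\ b\in\C^4).
\end{equation}
For $u,v,w\in T$ we apply alternately skew-symmetry and \eqref{sym}:
\begin{align*}
\Phi(u,v;w)&=-\Phi(v,u;w)=-\Phi(w,u;v)=\Phi(u,w;v)\\
&=\Phi(v,w;u)=-\Phi(w,v;u)=-\Phi(u,v;w).
\end{align*}
So $\Phi$ vanishes on $T\times T\times T$, and induces a trilinear form on
$$(T/\C x)\times(\C^4/T)\times(T/\C x).$$

As the point $[x]$ varies in $F^0$, the arguments $a,b$ range in the
trivial bundle $V^\vee\otimes\hol$, while $w$ is a tangent vector to
$F^0$. By the Euler sequence, the three factors above are thus the fibres
of $T_{F^0}(-1)$, of $N_{F^0/\PP^3}(-1)=\hol(d-1)$ and of $T_{F^0}$. Taking
into account that the forms have values in $\F$, we obtain a homomorphism
$$\varphi:T_{F^0}\ra\Omega^1_{F^0}\otimes\F(2-d).$$
It extends to the reflexive hulls on $F$, which are semistable by Theorem
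\ref{ss}. Since $L\cdot H=0$, the slope of the target is
$$\tfrac12d(d-4)-d(d-2)=-\tfrac12d^2 ,$$
and this is smaller than the slope $-\frac12d(d-4)$ of the source. Hence
$\varphi=0$.

This means that $\Phi(a,b;w)=0$ whenever $a\in T$. Since $T$ is a
hyperplane and $\Phi$ is skew-symmetric in $a,b$, we get $\Phi=0$. So all
the $\theta_{ij}$ vanish.
\end{proof}

\begin{cor}\label{growth}
$\dim M_2\le 4\dim M_1-6q$.
\end{cor}

\begin{proof}
In the complex $\Lambda^2V\otimes U\ra V\otimes M_1\ra M_2$ the first map
is injective and the second is surjective.
\end{proof}

\section{Restriction to a general plane section}

We allow again $\delta\in\{0,1\}$. Let $C\subset F^0$ be a general plane
section. It is a smooth plane curve of degree $d$, with
$K_C=\hol_C(d-3)$. Set
$$E:=\W|_C=\Omega^1_{F^0}|_C\otimes\hol_C(-L).$$
The aim of this section is to prove the following estimate.

\begin{prop}\label{clifford}
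$h^0(C,E(\delta))\le\big\lfloor\frac14(d-1+\delta)^2\big\rfloor$.
\end{prop}

We need two classical results.

\begin{thm}[Grauert--M\"ulich, cf.\ {\cite[Thm.~3.1.2]{HL}}]\label{GM}
Consider a slope semistable torsion free sheaf on a normal complex
projective surface of degree $d$, and restrict it to a general hyperplane
section. Then consecutive Harder--Narasimhan slopes of the restriction
differ by at most $d$.
\end{thm}

\begin{thm}[M.~Noether, cf.\ {\cite[Thm.~2.1]{Har}}]\label{noether}
Let $\mathcal L$ be a line bundle on a smooth plane curve of degree $d$,
and let $0\le m\le d-3$. If $\deg\mathcal L\le md$, then
$h^0(\mathcal L)\le\binom{m+2}2$. The inequality is strict if
$\deg\mathcal L<md$.
\end{thm}

For every integer $j$ set
$$s_j:=d-2-\delta+2j,\qquad r_j:=h^0(E(j))-h^0(E(j-1)).$$
We say that $E(j)$ is \emph{generically generated} if its global sections
span its fibre at a general point of $C$. If this holds for $j$, it holds
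for $j+1$. We first treat the twists for which it fails.

\begin{lem}\label{rankone}
Assume that $j\le\delta$ and that $E(j)$ is not generically generated. Then
$$h^0(E(j))\le\sum_{i\le j}\max(s_i,0).$$
\end{lem}

\begin{proof}
We may assume $h^0(E(j))>0$. All the sections then lie in one line
subbundle $\mathcal L\subset E(j)$. The slope of $E(j)$ is
$\frac12d(s_j-2)$, so Theorems \ref{ss} and \ref{GM} give
$$0\le\deg\mathcal L\le\tfrac12d(s_j-2)+\tfrac12d=\tfrac12d(s_j-1).$$
In particular $1\le s_j\le d-1$. Set $m=\lfloor s_j/2\rfloor$. Since
$d\ge5$ we have $m\le d-3$, and Theorem \ref{noether} applies.

If $s_j=2m+1$, then $\deg\mathcal L\le md$, whence
$$h^0(\mathcal L)\le\tbinom{m+2}2\le(m+1)^2=1+3+\dots+s_j.$$
If $s_j=2m$, then $m\ge1$ and $\deg\mathcal L<md$, whence
$$h^0(\mathcal L)\le\tbinom{m+2}2-1\le m(m+1)=2+4+\dots+s_j.$$
In both cases the right hand side is the required sum.
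\end{proof}

Let now $Z=\{p_1,\dots,p_d\}$ be the intersection of $C$ with a general
line of its plane. We trivialize $\hol_Z(1)$ by a linear form which does
not vanish on $Z$, and let $x$ be a corresponding affine coordinate on the
line. Let
$$R_j\subset\bigoplus_{i=1}^dE_{p_i}$$
be the image of $H^0(E(j))$. Then
\begin{equation}\label{Rj}
\dim R_j=r_j,\qquad R_j+xR_j\subset R_{j+1}.
\end{equation}
In particular the sequence $r_j$ is nondecreasing.

Since $\det E=\hol_C(d-4-\delta)$, we have
$E^\vee\otimes K_C\cong E(1+\delta)$. Riemann--Roch and Serre duality give
$h^0(E(1+\delta))-h^0(E)=(1+\delta)d$, that is,
\begin{equation}\label{middle}
r_1=d\quad\text{if }\delta=0,\qquad\qquad r_1+r_2=2d\quad\text{if }\delta=1.
\end{equation}
In both cases $r_j\le d$ for all $j\le\delta$.

\begin{lem}\label{ranktwo}
Assume that $j\le\delta$ and that $E(j)$ is generically generated. Then
$r_{j+1}\ge r_j+2$.
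\end{lem}

\begin{proof}
Write $R=R_j$ and $r=r_j$. As the line is general, $R$ projects onto each
of the $2$-dimensional spaces $E_{p_i}$.

We first show that $R$ contains no nonzero subspace which is stable under
$x$. The values $x(p_i)$ are distinct, so such a subspace would contain a
nonzero vector of some $E_{p_i}$. The variety of pairs (point of $C$, line
through it) is irreducible. Hence, for a general line,
$\dim(R\cap E_{p_i})$ does not depend on $i$. If it were positive, then
$r\le d$ would force $R=\bigoplus_i(R\cap E_{p_i})$, with summands of
dimension $1$. Then $R$ would not project onto $E_{p_i}$.

Assume now that $r_{j+1}\le r+1$, and set
$$R^{(k)}=\{v\in R\mid xv,\dots,x^kv\in R\}.$$
By \eqref{Rj}, $R^{(1)}$ has codimension at most $1$ in $R$. Since
$R^{(k+1)}=\{v\in R^{(k)}\mid x^kv\in R^{(1)}\}$, the space $R^{(k)}$ has
codimension at most $k$. So there is a nonzero $v\in R^{(r-1)}$.

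The vectors $v,xv,\dots,x^{r-1}v$ of $R$ are independent, because
otherwise they would span a subspace stable under $x$. They are thus a
basis of $R$. The projection of $R$ to $E_{p_1}$ is then spanned by the
first component of $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{clifford}]
Let $j_0$ be the largest integer $j\le\delta$ such that $E(j)$ is not
generically generated. We claim that $r_j\le s_j$ for $j_0<j\le\delta$.
For $j=\delta$ this follows from Lemma \ref{ranktwo} and \eqref{middle},
which give $r_0\le d-2$ if $\delta=0$, and $r_1\le d-1$ if $\delta=1$. For
smaller $j$ it follows from Lemma \ref{ranktwo} by descending induction.
Together with Lemma \ref{rankone} we obtain
$$h^0(E(\delta))=h^0(E(j_0))+\sum_{j_0<j\le\delta}r_j
\le\sum_{j\le\delta}\max(s_j,0)=\Big\lfloor\frac{(s_\delta+1)^2}4\Big\rfloor ,$$
and $s_\delta+1=d-1+\delta$.
\end{proof}

\section{Proof of the main theorems}

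\begin{proof}[Proof of Main Theorem B]
Here $\delta=0$. Let $\ell\in V$ be an equation of the plane of $C$. Let
$N_k\subset H^0(C,E(k))$ be the image of $M_k$, and set $n_k=\dim N_k$.

The kernel of $H^0(\W(1))\ra H^0(E(1))$ is $\ell U$, which is contained in
$M_1$. The kernel of $M_2\ra N_2$ contains $\ell M_1$. Hence
$$\dim M_1=q+n_1,\qquad \dim M_2\ge q+n_1+n_2 ,$$
and Corollary \ref{growth} yields
\begin{equation}\label{3q}
3q\le 3n_1-n_2 .
\end{equation}

Let $\rho$ be the dimension of the image of $N_1$ in $R_1$. By
\eqref{middle} we have $\rho\le d$. The sections of $E(1)$ vanishing on
$Z$ form a space isomorphic to $H^0(E)$, so
$$n_1\le h^0(E)+\rho .$$
On the other hand, multiplication by an equation of the line embeds $N_1$
in the kernel of $N_2\ra R_2$. Moreover, the image of $N_2$ in $R_2$
contains the image of $N_1$. Thus
$$n_2\ge n_1+\rho .$$
Substituting in \eqref{3q} and using Proposition \ref{clifford}, we get
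$$3q\le2n_1-\rho\le2h^0(E)+\rho\le\tfrac12(d-1)^2+d=\tfrac12(d^2+1),$$
as desired.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
We may assume $t>0$. If $\Delta$ is even, then Corollary \ref{reduction},
formula \eqref{h11} and Theorem B give
$$t\le\tfrac23h+\tfrac43q\le\tfrac29\,(2d^3-5d^2+7d+1)
=\tfrac49\,d(d-1)^2-\tfrac29\,(d^2-5d-1).$$

If $\Delta$ is half-even, then $H^0(\W)=0$ by Lemma \ref{basic}, so
$H^0(\W(1))$ injects in $H^0(C,E(1))$. By Proposition \ref{clifford} its
dimension is at most $\frac14d^2$. Corollary \ref{reduction} now gives
$$t\le\tfrac23h+\tfrac16\,d(d-1)=\tfrac49\,d(d-1)^2-\tfrac1{18}\,d(5d-17),$$
which is the second assertion.
\end{proof}

\begin{rem}
Any improvement of Theorem B improves Theorem A, through Corollary
\ref{reduction}. Even for $q=0$, however, that corollary only gives
$t\le\frac49d^3-\frac43d^2+\frac{14}9d$. Thus no bound for the
irregularity can lower the leading coefficient in this way.
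\end{rem}

For an even set, Lemma \ref{basic} gives the exact formula
$\frac32t=h+2q-h^1(\W)$, where $h^1(\W)$ is the dimension of the
anti-invariant part of $H^{1,1}(\tilde S)$. Since $q=O(d^2)$, the
coefficient $\frac49$ can be lowered for even sets if and only if the
following question has a positive answer.

\begin{prob}
Is there a constant $c>0$ such that $h^1(\W)\ge c\,d^3$ for every nonempty
even set of nodes on a surface of sufficiently large degree $d$?
\end{prob}

\end{document}
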